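\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}
\newtheorem{question}{Question}
\newtheorem{cor}{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gen}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Commutative algebras of finite rank\\ with a definite Frobenius form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop a structure theory for real commutative algebras with a positive definite Frobenius form whose one-generated subalgebras have bounded dimension. No particular identity is assumed, and the algebras may be infinite-dimensional. The largest one-generated subalgebras are all isomorphic and cover the algebra. If they have finitely many isometric automorphisms, then the algebra is obtained from a finite-dimensional one by attaching traceless parts of simple Jordan algebras.

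We classify all such algebras of rank at most $6$ and show that the Kurosh problem has a positive solution exactly up to this rank: in rank $7$, two primitive axes can generate an infinite-dimensional simple algebra.
\end{abstract}

{\bf MSC classes:} 17A60, 17A99, 17C20, 17C27

\section{Introduction}
Let $A$ be a non-zero commutative algebra, and write $\gen{X}$ for the subalgebra generated by $X$. If the dimensions of the subalgebras $\gen{x}$, $x\in A$, are bounded and $d$ is their maximum, then $A$ has {\it rank} $d+1$. We call $x$ {\it regular} if $\dim\gen{x}=d$, and then we call $\gen{x}$ a {\it Cartan subalgebra}. A {\it Frobenius form} is a symmetric bilinear form with $(xy,z)=(x,yz)$. A real commutative algebra with a positive definite Frobenius form is called {\it Euclidean}. It need not be unital, finite-dimensional, or complete.

Two families of Euclidean algebras of finite rank are classical. Jordan, von Neumann, and Wigner \cite{JNW} classified the Jordan algebras of finite dimension. In rank $3$ there are the pseudo-composition algebras, defined by $x^3=(x,x)x$. They were described by Meyberg and Osborn \cite{MO} and include the algebras of Cartan's isoparametric cubics \cite{Ca}. Walcher \cite{Wa} developed a general theory of rank $3$. The results known to us in higher rank concern algebras with a prescribed identity; see, for example, \cite{EO,FT,NTV}.

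Our starting point is the axial approach to rank $3$ due to Gorshkov, Mamontov, and Staroletov \cite{GMS}. An idempotent $a\ne0$ is an {\it axis} for a fusion law $(\mathcal F,\star)$ if the map $ad_a:x\mapsto ax$ is diagonalizable with eigenvalues in $\mathcal F$, and a product of eigenvectors for $\lambda$ and $\mu$ involves only eigenvalues from $\lambda\star\mu$. The axis is {\it primitive} if its $1$-eigenspace is a line. An algebra generated by axes is {\it $\mathcal F$-axial} \cite{HRS}. It is shown in \cite{GMS} that certain fusion laws on $\{1,\eta,\frac12\}$ characterize pseudo-composition algebras and train algebras of rank $3$ generated by idempotents, and that three primitive axes generate a subalgebra of dimension at most $8$. That paper also asks whether finitely many axes always generate a finite-dimensional algebra, which is an instance of the Kurosh problem.

Here we consider both the structure problem and the Kurosh problem for Euclidean algebras of arbitrary finite rank. The first result is a spectral theorem. Fix a Cartan subalgebra $S$. A {\it frame} is an isometric homomorphism $S\to A$; its image is again a Cartan subalgebra. Denote by $K$ the compact group of isometric automorphisms of $S$.

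\begin{theorem}\label{th:1}
Let $A$ be a Euclidean algebra of finite rank.
\begin{enumerate}[$(i)$]
\item Every element of $A$ lies in a Cartan subalgebra, and every Cartan subalgebra is the image of a frame.
\item If $\varphi$ and $\psi$ are frames and $y,z\in S$, then $(\varphi y,\psi z)\le\max_{k\in K}(ky,z)$.
\end{enumerate}
\end{theorem}

For symmetric matrices, these statements are diagonalizability and von Neumann's trace inequality.

To state the structure theorem, we call a Euclidean algebra $(V,*)$ a {\it block} if it is of one of the following two kinds.
\begin{itemize}
\item A {\it block of degree $2$} is a non-zero inner product space of any dimension with zero product.
\item A {\it block of degree $n\ge3$} is the traceless part of the Jordan algebra $(H_n(\D),\circ)$ of Hermitian matrices, where $\D\in\{\R,\mathbb C,\mathbb H\}$, or $n=3$ and $\D=\mathbb O$. Its form is $\operatorname{tr}(v\circ w)$, and $v*w$ is a fixed non-zero multiple of the traceless part of $v\circ w$.
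\end{itemize}
Take a finite-dimensional Euclidean algebra $B$, possibly zero, blocks $V_1,\ldots,V_s$ of degrees $n_1,\ldots,n_s$, where $s\ge0$, and elements $c_1,\ldots,c_s\in B$. Extend the product of $B$ to the orthogonal sum $B\oplus V_1\oplus\ldots\oplus V_s$ by
\begin{equation}\label{e:ext}
bv=(c_i,b)v,\qquad vw=(v,w)c_i+v*w,\qquad V_iV_j=0,
\end{equation}
where $b\in B$, $v,w\in V_i$, and $i\ne j$. We call the resulting Euclidean algebra a {\it Jordan extension} of {\it size} $\dim B+\sum(n_i-1)$. Each element of $V_i$ lies in a subalgebra of $(V_i,*)$ of dimension $n_i-1$. Hence a Jordan extension of size $d$ has rank at most $d+1$.

\begin{theorem}\label{th:2}
Let $A$ be a Euclidean algebra of rank $d+1$. If the group $K$ is finite, then $A$ is a Jordan extension of size $d$.
\end{theorem}

Thus, when $K$ is finite, Jordan algebras are the only obstruction to generating $A$ by one element. The finiteness of $K$ can be guaranteed by a fusion law.

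\begin{cor}\label{c:1}
Let $\mathcal F$ be a fusion law with $\frac12\notin\mathcal F$. If $A$ is a Euclidean algebra of finite rank and some regular element lies in an $\mathcal F$-axial subalgebra, then $A$ is a Jordan extension.
\end{cor}

Euclidean Jordan algebras satisfy this hypothesis with $\mathcal F=\{1,0\}$, and Euclidean pseudo-composition algebras with $\mathcal F=\{1,-1\}$.

Up to rank $6$, no hypothesis on $K$ is needed and just one more family appears. For $\D\in\{\R,\mathbb C,\mathbb H,\mathbb O\}$, put $M=\D^2$ and $Y=\R\oplus\D$. For $m=(m_1,m_2)\in M$ and $y=(t,z)\in Y$, set
$$h(m)=(|m_1|^2-|m_2|^2,\,2m_1m_2),\qquad y\cdot m=(tm_1+z\overline m_2,\ \overline m_1z-tm_2).$$
Here $h$ is the Hopf map, and $(y\cdot m,m)=(y,h(m))$. Let $B$ be a Euclidean algebra with elements $c,c'$ such that either $\dim B\le1$, or $B^2=0$ and $c=c'=0$. A {\it Hopf extension} is the orthogonal sum $B\oplus M\oplus Y$ in which $B$ is a subalgebra and, for a fixed $\mu>0$,
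\begin{gather*}
bm=(c,b)m,\qquad by=(c',b)y,\qquad y^2=|y|^2c',\\
ym=\mu\,y\cdot m,\qquad m^2=|m|^2c+\mu h(m).
\end{gather*}

\begin{theorem}\label{th:3}
A Euclidean algebra has rank at most $6$ if and only if it is a Jordan extension of size at most $5$ or a Hopf extension.
\end{theorem}

We turn to the Kurosh problem. For the algebras of \cite{GMS} in characteristic not $2$ or $3$, a positive answer follows from known results. Indeed, the graded algebra associated with the filtration by word length satisfies $x^3=0$. It is therefore a Jordan algebra, and it is nilpotent by \cite{Ze}. For Bernstein algebras, Piontkovski and Zitan \cite{PZ} found counterexamples already in rank $4$. In the Euclidean case the boundary is different.

\begin{theorem}\label{th:4}
\begin{enumerate}[$(i)$]
\item Every finitely generated Euclidean algebra of rank at most $6$ is finite-dimensional.
\item There is an infinite-dimensional simple Euclidean algebra of rank $7$ generated by two primitive axes with eigenvalues in $\{1,-1,\frac12,-\frac12\}$.
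\end{enumerate}
\end{theorem}

Several of our arguments have geometric models. The root decomposition in Section~3 imitates that of isoparametric submanifolds \cite{Te}, and Theorem~\ref{th:2} is an algebraic relative of Thorbergsson's homogeneity theorem \cite{Th}, although we use neither result. Cartan subalgebras play the role of the generalized sections of \cite{GOT}, and Lemma~\ref{l:split} parallels the treatment of invariant subspaces of foliations in \cite{MR}. The example in Theorem~\ref{th:4} lies inside an infinite-dimensional version of the Hsiang algebras of Clifford type, whose construction and Peirce spectrum are known \cite{FT,NTV}.

We do not classify the algebras of rank at least $7$ with infinite $K$. Any cubic form invariant under a compact linear group with non-trivial generic stabilizer defines an algebra that is not generated by one element, so there are many further examples. This suggests the following problem.

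\begin{question}
Is every finite-dimensional Euclidean algebra with a finite automorphism group generated by one element?
\end{question}

Section~2 deals with Cartan subalgebras and contains the proof of Theorem~\ref{th:1}. Theorem~\ref{th:2} and Corollary~\ref{c:1} are proved in Section~3. Algebras of rank at most $6$ are treated in Section~4, and the example of rank $7$ in Section~5.

\section{Subalgebras generated by one element}
The main tool of the paper is a way to move a Cartan subalgebra along a line. Except in Proposition~\ref{p:half}, $A$ denotes a Euclidean algebra of rank $d+1$, $S$ is a Cartan subalgebra, and $N=S^\perp$. Then $A=S\oplus N$ and $SN\subseteq N$.

Put $u(x)=(x^2,x)$. This cubic form determines the product, so a bijective isometry of Euclidean algebras that preserves $u$ is an isomorphism. If $x$ is regular, there are non-associative monomials $w_1,\ldots,w_d$ such that the $w_i(x)$ form a basis of $\gen x$. The Gram determinant of the $w_i(y)$ is a homogeneous polynomial in $y$, and $y$ is regular whenever it is non-zero. In particular, regular elements are dense in $S$.

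\begin{lem}\label{l:move}
Let $x\in S$ be regular, $v\in A$, and $x_t=x+tv$. There is a smooth family of frames $U_t$, $t\in\R$, with images in one finite-dimensional subspace, such that $U_0$ is the inclusion of $S$, $x_t\in U_tS$, and $U_t'S\perp U_tS$. Here the prime denotes $\frac{d}{dt}$.
\end{lem}
\begin{proof}
The vectors $w_i(x_t)$ lie in a finite-dimensional subspace $E$. For all but finitely many $t$, they form a basis of $\gen{x_t}$. The orthogonal projection $P_t$ of $E$ onto their span is a bounded rational function of $t$, so it has no real poles. By continuity, $P_tE$ is a $d$-dimensional subalgebra containing $x_t$ for every $t\in\R$.

Following Kato \cite[II.4.2]{Ka}, solve the linear equation $U'=[P',P]U$ with $U_0=1$ in $\operatorname{End}E$. The operator $[P',P]$ is skew, so $U_t$ is orthogonal. From $P^2=P$ we get $PP'P=0$ and $P'=[[P',P],P]$, whence $U_t^{-1}P_tU_t=P_0$. Thus $U_tS=P_tE$, and for $y\in S$ the vector $U_t'y=P_t'U_ty$ is orthogonal to $P_tE$. Since $P_tE$ is a subalgebra,
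$$\tfrac{d}{dt}\,u(U_ty)=3\bigl((U_ty)^2,U_t'y\bigr)=0.$$
Hence the restriction of $U_t$ to $S$ is a frame.
\end{proof}

We call such a family $U_t$ a {\it transport} of $S$.

\begin{proof}[Proof of Theorem~\ref{th:1}]
Given $z\in A$, apply Lemma~\ref{l:move} with $v=z-x$. Then $z\in U_1S$, and $U_1S=\gen z$ if $z$ is regular. This gives $(i)$.

In $(ii)$ we may assume by continuity that $y$ and $z$ are regular. Let $U_t$ be the transport of $\varphi S$ along $x_t=\varphi y+t(\psi z-\varphi y)$. Then $U_1\varphi S=\psi S$, so $k=\psi^{-1}U_1\varphi\in K$. Write $x_t=U_t\varphi y_t$ with $y_t\in S$. The two summands in
$$\psi z-\varphi y=U_t\varphi y_t'+U_t'\varphi y_t$$
are orthogonal, and so $|y_t'|\le|\psi z-\varphi y|$. As $y_0=y$ and $y_1=k^{-1}z$, we obtain $|ky-z|\le|\varphi y-\psi z|$. This is equivalent to $(\varphi y,\psi z)\le(ky,z)$.
\end{proof}

\begin{lem}\label{l:split}
Let $S=S^1\oplus\ldots\oplus S^r$ be an orthogonal decomposition into $K$-invariant subspaces, and let $A^i$ be the union of $\varphi S^i$ over all frames $\varphi$. Then each $A^i$ is a subspace, and $A$ is their orthogonal direct sum.
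\end{lem}
\begin{proof}
Theorem~\ref{th:1}$(ii)$, applied to $\pm y\in S^i$ and $z\in S^j$, shows that $A^i\perp A^j$ for $i\neq j$. By Theorem~\ref{th:1}$(i)$, every $x\in A$ is a sum of elements $x^j\in A^j$. If $x$ lies in the span of $A^i$, then $|x^j|^2=(x,x^j)=0$ for $j\ne i$, and so $x\in A^i$.
\end{proof}

Let $T$ be the space of linear maps $\delta:S\to N$ with $\delta(yz)=y\,\delta z+z\,\delta y$ for all $y,z\in S$.

\begin{lem}\label{l:der}
If $x\in S$ is regular, then $\delta\mapsto\delta x$ is a bijection from $T$ to $N$. Every $\delta\in T$ equals $U_0'$ for some transport $U_t$.
\end{lem}
\begin{proof}
The map is injective because $x$ generates $S$. Given $n\in N$, take the transport along $x+tn$. Differentiating $U_t(yz)=(U_ty)(U_tz)$ shows that $U_0'\in T$. If $x+tn=U_ty_t$, then $n=y_0'+U_0'x$ with $y_0'\in S$. Hence $U_0'x=n$.
\end{proof}

The next statement needs no form. It explains why the eigenvalue $\frac12$ occurs in the fusion laws of \cite{GMS}.

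\begin{prop}\label{p:half}
Let $A$ be a commutative algebra of finite rank over an infinite field $\F$ of characteristic not $2$. If $a$ is an idempotent and $\frac12$ is not an eigenvalue of $ad_a$, then $a$ lies in every Cartan subalgebra. Consequently, an $\mathcal F$-axial algebra of finite rank with $\frac12\notin\mathcal F$ is generated by one element.
\end{prop}
\begin{proof}
Let $x$ be regular, choose $w_1,\ldots,w_d$ as above, and put $x_t=a+t(x-a)$, where $t$ is an indeterminate. Any $d+1$ monomials in $x_t$ are linearly dependent over $\F(t)$, since they are dependent for every value of $t$ in $\F$. Thus the $w_i(x_t)$ form a basis of a subalgebra $\Sigma$ of $A\otimes\F((t))$ containing $x_t$.

The algebra $\Lambda=\Sigma\cap(A\otimes\F[[t]])$ is free of rank $d$ over $\F[[t]]$, and $\Lambda/t\Lambda$ is a subalgebra of $A$ containing $a$. On this finite-dimensional subalgebra $2\,ad_a-1$ is injective, hence invertible. By Hensel's lemma, $a$ lifts to an idempotent $e\in\Lambda$. If $e=a+t^mz+\ldots$ with $m\geq 1$ and $z\ne0$, then $2az=z$, which is impossible. So $a=e\in\Sigma$. The vectors $a,w_1(x_t),\ldots,w_d(x_t)$ are therefore dependent, and they remain so at $t=1$. Hence $a\in\gen x$.
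\end{proof}

For example, the Griess algebra is generated by one element.

\section{Proof of Theorem~\ref{th:2}}
We keep the notation of Section~2 and assume that $K$ is finite. We first describe $S$, then the action of $S$ on $N$, and finally the products of elements of $N$.

A {\it root} is a unit vector $a\in S$ such that the reflection in $a^\perp$ belongs to $K$. Let $R$ contain one root from each pair $\pm a$, and let $W$ be the group generated by these reflections. Then $W=W_1\times\ldots\times W_r$ and $S=B\oplus S_1\oplus\ldots\oplus S_r$, where $B$ is the fixed space of $W$ and $W_i$ is an irreducible reflection group on $S_i$. Every root lies in some $S_i$.

\begin{lem}\label{l:S}
The space $B$ is a subalgebra, and there are $c_i\in B$ and products $*$ on the $S_i$ such that \eqref{e:ext} holds with $S_i$ in place of $V_i$. For each $i$, one of the following holds:
\begin{enumerate}[$(i)$]
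\item $\dim S_i=1$ and $S_i*S_i=0$;
\item $S_i$ is the space of vectors with zero sum in $\R^k$, $k\ge3$, and $y*z$ is a fixed multiple $\kappa\ne0$ of the projection to $S_i$ of the coordinatewise product.
\end{enumerate}
In case $(ii)$, the algebra $(S_i,*)$ is spanned by idempotents, and $a*a\ne0$ for each root $a\in S_i$.
\end{lem}
\begin{proof}
The group $W_i$ has no non-zero linear invariants on $S_i$, and its quadratic invariants are multiples of $|y|^2$. Hence
$$u\Bigl(b+\sum y_i\Bigr)=u(b)+3\sum(c_i,b)|y_i|^2+\sum u(y_i)$$
for some $c_i\in B$, which gives \eqref{e:ext}. If $u$ vanishes on $S_i$, then $K$ contains the orthogonal group of $S_i$, so $\dim S_i=1$. Otherwise $W_i$ has a cubic invariant. By the table of degrees \cite[3.7]{Hu}, it is of type $A_{k-1}$ with $k\ge3$, and $u$ is a multiple of the sum of cubes of the coordinates. This is $(ii)$.

In case $(ii)$, let $\varepsilon_1,\ldots,\varepsilon_k$ be the projections to $S_i$ of the standard basis vectors. Then $\varepsilon_p*\varepsilon_p=\kappa\frac{k-2}{k}\varepsilon_p$. For $a=(\varepsilon_p-\varepsilon_q)/\sqrt2$, we have $a*a=\frac\kappa2(\varepsilon_p+\varepsilon_q)\neq0$.
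\end{proof}

\begin{lem}\label{l:roots}
There is an orthogonal decomposition $N=\bigoplus_{a\in R}N_a$, in which some summands may be zero, such that
\begin{enumerate}[$(i)$]
\item $T$ consists of the maps $y\mapsto\sum_{a\in R}(a,y)n_a$ with $n_a\in N_a$;
\item $yn=(a^2,y)n$ for all $y\in S$ and $n\in N_a$.
\end{enumerate}
\end{lem}
\begin{proof}
For $\delta,\gamma\in T$, define a skew operator $\theta$ on $S$ by
$$(\theta y,z)=(\delta y,\gamma z)-(\gamma y,\delta z).$$
Then $(\theta y,y^2)=2(\delta y,y\,\gamma y)-2(\gamma y,y\,\delta y)=0$. So $\exp(t\theta)$ preserves $u$ and lies in $K$. Since $K$ is finite, $\theta=0$.

Fix a regular $x\in S$. By Lemma~\ref{l:der}, the rule $D_y(\delta x)=\delta y$ defines operators $D_y$ on $N$, linear in $y\in S$, with $D_x=1$. We have just shown that
$$(D_yn,D_zn')=(D_zn,D_yn')\qquad(n,n'\in N).$$
Taking $z=x$, we see that the $D_y$ are self-adjoint. The same equality then shows that they commute.

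Next we check that each $D_y$ is algebraic. Let $C$ be the unital algebra of operators on $N$ generated by the $ad_z$ with $z\in S$. Its dimension is at most countable. If $z\in S$ is regular, then $D_z$ is bijective by Lemma~\ref{l:der}. Moreover, $x$ is a linear combination of monomials in $z$, and applying $\delta\in T$ to this expression shows that $D_z^{-1}\in C$. Now $y-\lambda x$ is regular for all but finitely many $\lambda\in\R$. Hence the uncountably many operators $(D_y-\lambda)^{-1}$ are linearly dependent, and clearing denominators gives a non-zero polynomial that annihilates $D_y$.

It follows that $N$ is a finite orthogonal sum of non-zero common eigenspaces $N_\alpha$, where $\alpha\in S^*$ and $D_y$ acts on $N_\alpha$ as $\alpha(y)$. Since $\alpha(x)=1$, no two of these functionals are proportional. The space $T$ consists of the sums of the maps $y\mapsto\alpha(y)n$ with $n\in N_\alpha$.

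Take such a map $\delta\ne0$, and let $y\in\ker\alpha$. We claim that $y$ is fixed by a non-identity element of $K$. If not, then $(ky,y)<(y,y)$ for all $k\ne1$. For $z\in S$ and small $\epsilon>0$, the vectors $p=y+\epsilon z$ and $q=y-\epsilon z$ then satisfy $\max_k(kp,q)=(p,q)$. Choose a transport with $U_0'=\delta$. By Theorem~\ref{th:1}$(ii)$, the function $(U_tp,q)$ has a maximum at $t=0$. Differentiating $(U_t'p,U_tq)=0$, we find that
$$0\ge(U_0''p,q)=-(\delta p,\delta q)=\epsilon^2|\delta z|^2.$$
As $z$ is arbitrary, $\delta=0$. This contradiction proves the claim.

So the hyperplane $\ker\alpha$ is covered by the fixed spaces of finitely many non-identity elements of $K$. It must equal one of them, and hence $\ker\alpha=a^\perp$ for some $a\in R$. Put $N_a=N_\alpha$, and put $N_a=0$ for the remaining roots. This proves $(i)$.

For $n\in N_a$, we now have $(a,yz)n=(a,z)yn+(a,y)zn$. The reflection in $a^\perp$ preserves $u$, so $(a,a^2)=0$. Setting $y=z=a$ gives $an=0$, and then setting $z=a$ gives $(ii)$.
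\end{proof}

Put
$$V_i=S_i\oplus\bigoplus_{a\in R\cap S_i}N_a,\qquad V=B^\perp=V_1\oplus\ldots\oplus V_r.$$
For $v,w\in V$, denote by $v*w$ the projection of $vw$ to $V$. This agrees with the products on the $S_i$.

\begin{lem}\label{l:blocks}
The rules \eqref{e:ext} hold in $A=B\oplus V_1\oplus\ldots\oplus V_r$, and $V_i*V_i\subseteq V_i$. If $\dim S_i=1$, then $V_i*V_i=0$. If $\dim S_i>1$, then every element of $(V_i,*)$ lies in a subalgebra isometrically isomorphic to $(S_i,*)$.
\end{lem}
\begin{proof}
For a root $a\in S_i$, we have $a^2=c_i+a*a\in B\oplus S_i$. By Lemmas~\ref{l:S} and~\ref{l:roots}, an element $b\in B$ acts on $V_i$ as the scalar $(c_i,b)$. Hence the $B$-component of $vw$ is $(v,w)c_i$ for $v\in V_i$ and $w\in V$. The same lemmas give
\begin{equation}\label{e:SV}
S_iV_j=0\quad(i\ne j),\qquad S_iV\subseteq B\oplus V_i.
\end{equation}

Let $U_t$ be any transport. The map $U_t'U_t^{-1}$ is a derivation from $U_tS$ to its orthogonal complement. Applying Lemma~\ref{l:roots} to the Cartan subalgebra $U_tS$, we find vectors $n_a(t)$ such that, for $y,z\in S$,
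$$U_t'y=\sum_{a\in R}(a,y)n_a(t),\qquad (U_tz)\,n_a(t)=(a^2,z)n_a(t).$$
In particular, $U_t$ fixes $B$ pointwise. So it maps each $S_i$ into $V$ and preserves $*$. Moreover,
\begin{equation}\label{e:orth}
(U_tz)(U_t'y)=0\qquad(z\in S_i,\ y\in S_j,\ i\ne j).
\end{equation}

Take $a\in R\cap S_i$ and $\tilde a\in R\cap S_j$ with $i\neq j$, and let $n\in N_a$ and $\tilde n\in N_{\tilde a}$. Choose a transport with $U_0'y=(a,y)n+(\tilde a,y)\tilde n$. Differentiating \eqref{e:orth} with $z=a$ and $y=\tilde a$ gives $n\tilde n=-a\,(U_0''\tilde a)$. Since $U_0''\tilde a\in V$, we get $n\tilde n\in B\oplus V_i$ from \eqref{e:SV}. By symmetry, $n\tilde n\in B\oplus V_j$, and hence $n\tilde n=(n,\tilde n)c_i=0$. Thus $V_iV_j=0$. The Frobenius property now gives $V_i*V_i\subseteq V_i$.

Let $Z=\{z\in V\mid z*V=0\}$. Suppose that $S_i=\R a$. Then $a*a=0$, so $a\in Z$ by Lemma~\ref{l:roots}$(ii)$ and \eqref{e:SV}. The same argument for $U_tS$ shows that $U_ta\in Z$ for every transport. Differentiating, we obtain $N_a\subseteq Z$, and therefore $V_i\subseteq Z$.

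Now suppose that $\dim S_i>1$. Let $e$ be an idempotent of $(S_i,*)$ and $j\ne i$. The projection of $U_te$ to $V_j$ is an idempotent of $(V_j,*)$. It depends continuously on $t$, stays in a finite-dimensional space, and vanishes at $t=0$. In such a space $|v*v|\le \mathrm{const}\cdot|v|^2$, so zero is an isolated idempotent. Hence this projection is always zero. Since idempotents span $S_i$, we get $U_tS_i\subseteq V_i$. Also $V_i=S_i*V_i$ by Lemmas~\ref{l:S} and~\ref{l:roots}$(ii)$, and so $V_i\perp Z$.

Consequently, $V_i$ is orthogonal to $B$ and to $U_tS_j$ for all $j\ne i$, because $U_tS_j$ lies in $V_j$ or in $Z$. Every $v\in V_i$ lies in $U_1S$ for some transport, and it follows that $v\in U_1S_i$.
\end{proof}

\begin{lem}\label{l:jordan}
Suppose that $\dim S_i=k-1>1$. Let $J=\R1\oplus V_i$ be the orthogonal sum with $(1,1)=k$, where $1$ is the unit and
$$v\circ w=\tfrac1k(v,w)1+\kappa^{-1}v*w\qquad(v,w\in V_i).$$
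Then $J$ is a Euclidean Jordan algebra, and each of its elements lies in a unital subalgebra isometrically isomorphic to $\R^k$.
\end{lem}
\begin{proof}
The form is clearly Frobenius. We have $\R1\oplus S_i\cong\R^k$, so the last assertion follows from Lemma~\ref{l:blocks}. In particular, $x^2\circ x^2=x^3\circ x$ in $J$. Write $L_x$ for multiplication by $x$ in $J$. Linearization gives
$$4L_{x^2}L_x=L_{x^3}+L_xL_{x^2}+2L_x^3.$$
Subtracting the adjoint equality, we obtain $5[L_{x^2},L_x]=0$, which is the Jordan identity.
\end{proof}

We shall use Hurwitz's theorem in the following form.

\begin{lem}\label{l:hurwitz}
Let $X_1\times X_2\to X_3$ be a bilinear map of non-zero real inner product spaces with $|x_1x_2|=|x_1||x_2|$. Suppose that multiplication by any non-zero vector of $X_1$ or $X_2$ is surjective. Then, up to isometries of the three spaces, the map is the multiplication of $\R$, $\mathbb C$, $\mathbb H$, or $\mathbb O$.
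\end{lem}
\begin{proof}
Fix unit vectors in $X_2$ and $X_1$, and use multiplication by them to identify $X_1$ and $X_2$ with $X_3$. Then $X_3$ becomes a unital composition algebra with a positive definite norm. It is finite-dimensional by \cite{Kap}, and Hurwitz's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:2}]
If $\dim S_i=1$, then $V_i$ is a block of degree $2$. Otherwise take $J$ as in Lemma~\ref{l:jordan}, and let $e_1,\ldots,e_k$ be the standard idempotents of $\R1\oplus S_i\cong\R^k$. We use the Peirce decomposition $J=\bigoplus_{p\le q}J_{pq}$ and its usual rules \cite[Chapter~IV]{FK}, which are consequences of the Jordan identity.

By Lemma~\ref{l:jordan}, each element of $J$ generates a subalgebra spanned by idempotents, and $J$ has no $k+1$ non-zero orthogonal idempotents. Hence $J_{pp}=\R e_p$. For distinct $p,q,l$, $x\in J_{pq}$, and $y\in J_{ql}$, we then have
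$$x^2=\tfrac12|x|^2(e_p+e_q),\qquad x\circ(x\circ y)=\tfrac12x^2\circ y=\tfrac18|x|^2y.$$
So the condition $J_{pq}\ne0$ is an equivalence relation on the indices. Its classes decompose $J$ into an orthogonal sum of simple ideals.

A class with one index gives $\R$. A class with two indices gives a spin factor, in which the product of two traceless elements is a multiple of the unit. For a class with $n\ge3$ indices, Lemma~\ref{l:hurwitz}, applied to $\sqrt8\,x\circ y$, shows that the ideal is finite-dimensional. By \cite{JNW}, it is $H_n(\D)$, with $n=3$ if $\D=\mathbb O$. Its form is the trace form because $(e_p,e_p)=1$.

Let $B_i$ be the intersection of $V_i$ with the span of the units of these ideals. Then $V_i$ is the orthogonal sum of $B_i$ and the traceless parts of the ideals. The non-zero traceless parts, with the projected product, are blocks. They annihilate each other, $B_i$ acts on each of them by scalars, and $B_i*B_i\subseteq B_i$. If their degrees are $n_{ij}$, then
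$$\dim B_i+\sum_j(n_{ij}-1)=k-1=\dim S_i.$$
By Lemma~\ref{l:blocks}, the space $B\oplus\bigoplus B_i$ is a subalgebra acting by scalars on all the blocks, and distinct blocks annihilate each other in $A$. The remaining rule in \eqref{e:ext} follows from the Frobenius property. Thus $A$ is a Jordan extension of size $\dim S=d$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:1}]
By Proposition~\ref{p:half}, the axial subalgebra is generated by one element. As it contains a regular element, it is a Cartan subalgebra, which we take as $S$. We now argue as in \cite{GMMS}. If $\theta$ is a derivation of $S$ and $a$ is an axis, then $\theta a=2a\,\theta a$, so $\theta a=0$. Hence $\theta=0$. The compact Lie group $K$ is therefore finite, and Theorem~\ref{th:2} applies.
\end{proof}

\section{Euclidean algebras of rank at most 6}
Our aim here is to prove Theorem~\ref{th:3} and Theorem~\ref{th:4}$(i)$. In view of Theorem~\ref{th:2}, the main case is that of infinite $K$.

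\begin{lem}\label{l:circle}
Suppose that $d\le5$ and $K$ is infinite. Then $S$ is an orthogonal sum of $K$-invariant subspaces $B_0$, $M_0$, and $Y_0$, where $\dim B_0\le1$ and $M_0\cong Y_0\cong\mathbb C$, such that
$$u(b+m+y)=u(b)+3(c,b)|m|^2+3(c',b)|y|^2+3\mu\operatorname{Re}(m^2\overline y)$$
for some $c,c'\in B_0$ and $\mu>0$. The product in the last term is that of $\mathbb C$.
\end{lem}
\begin{proof}
The group $K$ contains a circle group $C$. The space $S$ is the sum of the fixed space $B_0$ of $C$ and one or two planes rotated by $C$. If there is one plane $P$, then $B_0\oplus\R w$ is a proper subalgebra for every $w\in P$. This is impossible, since $S$ is generated by one element. So there are two planes $M_0$ and $Y_0$, with weights $0<p\le q$, and $\dim B_0\le1$.

Suppose that $u$ vanishes on $M_0\oplus Y_0$. Let $e$ span $B_0$, with $e=0$ if $B_0=0$. The eigenspaces of $ad_e$ on $M_0\oplus Y_0$ are $C$-invariant, so there are at most two of them. Then $B_0+\R w+\R\,ew$ is a proper subalgebra for every $w\in M_0\oplus Y_0$, which is again impossible. A non-zero cubic invariant of $C$ on $M_0\oplus Y_0$ exists only if $q=2p$. After a rotation of the coordinate on $Y_0$, it equals $3\mu\operatorname{Re}(m^2\overline y)$ with $\mu>0$. This gives the formula for $u$.

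A torus of $K$ containing $C$ fixes $B_0$ and rotates the two planes. Since it preserves the last term of $u$, it equals $C$. Hence the identity component of $K$ is either $C$ or a quotient of $SU(2)$. In the second case, the weights show that $S$ is the representation of $SO(3)$ on traceless symmetric $3\times3$ matrices. Every vector of this representation has a non-trivial stabilizer, whereas a generator of $S$ does not. So $C$ is normal in $K$, and $K$ preserves $B_0$, $M_0$, and $Y_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:3}]
Let $A$ have rank at most $6$. If $K$ is finite, we apply Theorem~\ref{th:2}. Otherwise Lemmas~\ref{l:circle} and~\ref{l:split} give an orthogonal decomposition $A=B\oplus M\oplus Y$. For $b\in B$, $m\in M$, and $y\in Y$, choose a frame $\varphi$ whose image contains $b+m+y$. Then $b\in\varphi B_0$, $m\in\varphi M_0$, and $y\in\varphi Y_0$. So all relations between such elements can be checked in $S$.

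In particular, there are constants $\lambda,\lambda',\nu$ such that
$$bm=\pm\lambda|b|m,\qquad by=\pm\lambda'|b|y,\qquad b^2=\pm\nu|b|b,$$
where the signs may depend on the elements. Every vector of $M$ is an eigenvector of $ad_b$, so $b$ acts on $M$ by a scalar. The same holds for $Y$. If $\dim B\ge2$, then every continuous odd real function on the unit circle of a plane in $B$ has a zero. Applying this to the two scalars and to $u$, we get $\lambda=\lambda'=\nu=0$. Thus $B$ and its action are as in the definition of a Hopf extension. The $B$-components of $m^2$ and $y^2$ are then determined by the Frobenius property.

Similarly, $Y^2\subseteq B$, $YM\subseteq M$, and $M^2\subseteq B\oplus Y$. Put $y\cdot m=\mu^{-1}ym$, and let $\mu\,r(m,m')$ be the $Y$-component of $mm'$. In $S$, these operations are the complex products $y\overline m$ and $mm'$. Hence the relations
\begin{equation}\label{e:hopf}
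y\cdot(y\cdot m)=|y|^2m,\qquad |r(m,m)|=|m|^2
\end{equation}
hold in $A$. We also have $(r(m,m'),y)=(y\cdot m,m')$.

Fix a unit vector $e\in Y$, and let $Y_1\ne0$ be its orthogonal complement in $Y$. By \eqref{e:hopf}, $M$ is the sum of the eigenspaces $M_+$ and $M_-$ of $m\mapsto e\cdot m$ for $\pm1$, and the non-zero elements of $Y_1$ interchange them. For $m=m_++m_-$, it follows that
$$r(m,m)=(|m_+|^2-|m_-|^2)e+2r(m_+,m_-),\qquad r(m_+,m_-)\in Y_1.$$
The second relation in \eqref{e:hopf} now gives $|r(m_+,m_-)|=|m_+||m_-|$. The first gives $r(m_\pm,y\cdot m_\pm)=|m_\pm|^2y$. So Lemma~\ref{l:hurwitz} applies to $r:M_+\times M_-\to Y_1$ and identifies $r(m,m)$ with the Hopf map. Therefore $A$ is a Hopf extension.

Conversely, a Jordan extension of size at most $5$ has rank at most $6$. In a Hopf extension, the relations \eqref{e:hopf} hold with $r(m,m)=h(m)$. Given $b+m+y$, choose orthonormal $p,q\in Y$ such that $h(m)=|m|^2p$ and $y\in\R p+\R q$. Then $(p\cdot m,m)=|m|^2$, so $p\cdot m=m$ and $p\cdot(q\cdot m)=-q\cdot m$. Hence $r(m,q\cdot m)=|m|^2q$ and $h(q\cdot m)=-|m|^2p$. The span of $b,c,c',p,q,m$, and $q\cdot m$ is therefore a subalgebra. Its dimension is at most $5$, because $b$, $c$, and $c'$ lie on one line.
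\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:4}$(i)$]
In a Jordan extension, only blocks of degree $2$ can be infinite-dimensional. In a Hopf extension, only $B$ can be, and then it annihilates the algebra. In both cases, replacing these summands by finite-dimensional subspaces gives a finite-dimensional subalgebra. Every finite subset lies in such a subalgebra.
\end{proof}

\section{An algebra of rank 7 generated by two primitive axes}
It remains to prove Theorem~\ref{th:4}$(ii)$. Let $Y$ be a real Hilbert space with orthonormal basis $e_1,e_2,f_1,g_1,f_2,g_2,\ldots$ Let $M$ be the Hilbert completion of its exterior algebra, and let $\mathbf 1\in M$ be the unit of the exterior algebra.

For $y\in Y$ and $m\in M$, put $ym=y\wedge m+\iota_ym$, where $\iota_y$ is the contraction with $y$. These operators on $M$ are self-adjoint, and $y(ym)=|y|^2m$. Put $Y^2=0$, and for $m,m'\in M$ define $mm'\in Y$ by $(mm',y)=(ym,m')$, using the Riesz theorem. The external orthogonal sum $E=Y\oplus M$ is then a Euclidean algebra, in which
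\begin{equation}\label{e:cl}
y(zm)+z(ym)=2(y,z)m,\qquad m(ym)=|m|^2y
\end{equation}
for $y,z\in Y$ and $m\in M$.

\begin{lem}\label{l:seven}
The algebra $E$ has rank at most $7$.
\end{lem}
\begin{proof}
Given $y+m$, choose orthonormal $p,q\in Y$ whose span $P$ contains $y$ and $m^2$. Let $M_P$ be the span of $m$, $pm$, $qm$, and $p(qm)$. Then $PM_P\subseteq M_P$.

Take $z\in Y$ orthogonal to $P$. By \eqref{e:cl}, for $n,n'\in M_P$ the number $(nn',z)=(zn,n')$ is a linear combination of
$$(zm,m),\quad (z(pm),m),\quad (z(qm),m),\quad (z(p(qm)),m).$$
The first equals $(z,m^2)=0$. The others vanish because a product of two or three pairwise anticommuting self-adjoint operators is skew. Thus $P\oplus M_P$ is a subalgebra of dimension at most $6$ containing $y+m$.
\end{proof}

\begin{lem}\label{l:axis}
Let $e\in Y$ be a unit vector, and let $m\in M$ satisfy $em=m$ and $|m|^2=\frac12$. Then $a=\frac12e+m$ is a primitive axis with eigenvalues in $\{\pm1,\pm\frac12\}$.
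\end{lem}
\begin{proof}
By \eqref{e:cl}, $m^2=m(em)=\frac12e$, so $a^2=a$. For $z\in Y$ orthogonal to $e$, we have
$$ae=m,\quad am=\tfrac12(e+m),\quad az=zm,\quad a(zm)=\tfrac12(z-zm).$$
Thus $ad_a$ has eigenvalues $1$ and $-\frac12$ on the span of $e$ and $m$, while $(ad_a+1)(ad_a-\frac12)$ annihilates $z$ and $zm$. The subspace $Y\oplus Ym$ is closed and invariant. For $n$ in its orthogonal complement, $mn=0$ and $an=\frac12en$, so $ad_a^2=\frac14$ on this complement.
\end{proof}

Choose distinct positive numbers $\lambda_i$ with $\sum\lambda_i^2=\frac12$, and put
$$v=\sum\lambda_if_i\in Y,\qquad \omega=\sum\lambda_if_i\wedge g_i\in M,\qquad \xi=v\mathbf1+\omega.$$
Then $|\xi|=1$. Set
$$m_1=\tfrac12(\mathbf1+e_1\mathbf1),\qquad m_2=\tfrac12(\xi+e_2\xi),\qquad a_j=\tfrac12e_j+m_j\quad(j=1,2).$$
By Lemma~\ref{l:axis}, $a_1$ and $a_2$ are primitive axes of $E$, and hence of $A=\gen{a_1,a_2}$.

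\begin{prop}\label{p:example}
The algebra $A$ is simple and infinite-dimensional.
\end{prop}
\begin{proof}
Let $Y_0$ be the closed span of the $f_i$ and $g_i$, and let $M_0$ be its completed exterior algebra. The subspaces $M_0$, $e_1M_0$, and $e_2M_0$ are mutually orthogonal and invariant under $Y_0$. Hence, for $w,z\in Y_0$,
\begin{equation}\label{e:prod}
(m_1,m_2)=0,\quad (wm_1,m_2)=\tfrac14(w,v),\quad (w(zm_1),m_2)=\tfrac14(w\wedge z,\omega).
\end{equation}
Since $e_jm_j=m_j$, we also have $(m_1m_2,e_j)=(m_1,m_2)=0$. Therefore $m_1m_2=\frac14v$.

First we find a non-zero element of $A\cap Y$. Write $x=a_1+a_2=y+n$, where $y=\frac12(e_1+e_2)$ and $n=m_1+m_2$. Put $r=n^2=y+\frac12v$. Then $|y|^2=\frac12$, $|n|^2=1$, and $|r|^2=\frac58$. For $z\in Y$, the self-adjoint part of the operator $m\mapsto r(z(ym))$ is multiplication by $(r,z)y-(r,y)z+(z,y)r$. So
$$\bigl((yn)(rn),z\bigr)=(r,z)(y,r)-(r,y)(z,r)+(z,y)|r|^2,$$
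that is, $(yn)(rn)=\frac58y$. Using \eqref{e:cl}, we now compute
$$x^2=r+2yn,\qquad x^3=2y+n+rn,\qquad x^2x^3=\tfrac{13}4y+\tfrac{21}8n+rn.$$
Hence $x^2x^3-x^3-\frac{13}8x=-\frac38y$, and so $y\in A$.

The operator $2\,ad_y^2$ is the projection of $E$ onto $M$. Thus $A$, and each ideal of $A$, is the sum of its intersections with $Y$ and $M$. In particular, $A$ contains $e_1,e_2,m_1,m_2$, and $v=4m_1m_2$.

Define a bounded operator $\Omega$ on $Y_0$ by $\Omega g_i=\lambda_if_i$ and $\Omega f_i=-\lambda_ig_i$, so that $(\Omega z,w)=(w\wedge z,\omega)$. By \eqref{e:prod}, for $z\in Y_0$ the element $4(zm_1)m_2$ differs from $\Omega z$ by a combination of $e_1$ and $e_2$. Hence $A\cap Y_0$ is $\Omega$-invariant and contains the vectors
$$\Omega^{2k}v=(-1)^k\sum_i\lambda_i^{2k+1}f_i\qquad(k\ge0).$$
These are linearly independent, since no non-zero polynomial vanishes at all the $\lambda_i$. So $A$ is infinite-dimensional.

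Finally, let $I$ be a non-zero ideal of $A$. If $0\ne z\in I\cap Y$, then $0\ne zm_1\in I\cap M$. So $I$ contains a non-zero $m\in M$ in any case. By \eqref{e:cl}, it contains $m(zm)=|m|^2z$ for every $z\in A\cap Y$. It then contains $e_1(e_1m')=m'$ for every $m'\in A\cap M$. Thus $I=A$.
\end{proof}

The rank of $A$ is at most $7$ by Lemma~\ref{l:seven}, and it is greater than $6$ by Theorem~\ref{th:4}$(i)$. This completes the proof of Theorem~\ref{th:4}.

\end{document}
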